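\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Orthogonal Crossings and Two Bends:\\ A Short Proof of the Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a graph on $n$ vertices is drawn in the plane so that every edge is a polygonal arc with at most two bends and every crossing is orthogonal. We give a short proof that the graph has $O(n)$ edges. Apart from a greedy choice, it uses only the usual edge bounds for planar graphs and for bipartite planar graphs. We also show directly that one bend per edge allows infinitely many graphs that straight edges do not. This yields both theorems of Fulek, Keszegh and Mori\'c, with their bound $O(n\log^2 n)$ replaced by the linear bound known from later work.
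\end{abstract}

\section{Introduction}

Crossings do little harm to the readability of a drawing when they occur at right angles. This led Didimo, Eades and Liotta \cite{Didimo} to ask how dense a graph can be if it has such a drawing with few bends on each edge.

In a \emph{drawing} of a finite simple graph, the vertices are distinct points of the plane, and each edge is a simple polygonal arc that joins its two endpoints and contains no other vertex. A \emph{crossing} is a common point of two edges other than a common endpoint. Let $R_i$ be the class of graphs having a drawing with at most $i$ bends per edge in which, at every crossing, the two edges are perpendicular and neither of them bends. In particular, edges do not overlap.

It is shown in \cite{Didimo} that $R_3$ contains every graph, whereas a graph in $R_0$ on $n\ge4$ vertices has at most $4n-10$ edges. Fulek, Keszegh and Mori\'c \cite{Fulek} proved the bounds $O(n)$ for $R_1$ and $O(n\log^2n)$ for $R_2$, showed that $R_1\setminus R_0$ is infinite, and conjectured a linear bound for $R_2$. We prove all of these statements in the following form.

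\begin{theorem}\label{thm:R1}
Every $n$-vertex graph in $R_1$ has at most $19n$ edges. Furthermore, $K_{3,k}\in R_1\setminus R_0$ for all $k\ge15$.
\end{theorem}

\begin{theorem}\label{thm:R2}
Every $n$-vertex graph in $R_2$ has at most $86n$ edges.
\end{theorem}

Smaller constants are known, and our contribution is the proof. The arguments in \cite{Fulek} use discharging and redrawing for $R_1$, and a recursion on the bisection width for $R_2$. The conjecture was settled by Arikushi et al.\ \cite{Arikushi}, with the bound $74.2n$. They group the segments of the drawing into blocks connected by crossings, control the large blocks by planarity, and apply the crossing lemma. Ackerman, Fulek and T\'oth \cite{AFT} obtained a linear bound for any fixed crossing angle by discharging. T\'oth \cite{Toth} reached $20n-24$ by matching segments inside blocks, counting angles in an auxiliary plane multigraph, and invoking the edge bound for $1$-gap-planar graphs. Kaufmann et al.\ \cite{Density} derived $10n-19$ from their Density Formula by counting small cells, but only for non-homotopic drawings. For $R_1$ the tight bound is $5.5n-O(1)$ \cite{Angelini}.

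Our proof applies to all drawings and needs none of these tools. It first shows that any $O(n)$ edges are crossed by only $O(n)$ first or last segments of edges. It then chooses $O(n)$ edges greedily, so that at least half of the other edges cross one of them with a first or last segment.

From now on $G=(V,E)$ has $n$ vertices and $m$ edges, and comes with a drawing as above with at most two bends per edge. We cut the edges into \emph{segments} at their bends; a straight edge is cut at one interior point that is not a crossing. Each edge then consists of two \emph{end segments}, each containing exactly one vertex, and at most one \emph{middle segment}. Two segments can meet only at a common endpoint or at a crossing interior to both. We use the standard consequences of Euler's formula that a simple planar graph on $N$ vertices has at most $3N$ edges, and at most $2N$ edges if it is bipartite.

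\section{Arrows}

Cheong et al.\ \cite{Cheong} bound the size of fan-crossing free graphs by fixing a maximal plane subgraph and following each other edge from an endpoint until it meets that subgraph. We borrow this device and their name \emph{arrow}. Their arrows may cross one another and are counted face by face. Ours will not cross, so a single application of Euler's formula counts them.

Rotate the drawing so that no segment is horizontal or vertical. Call a segment \emph{red} if its slope is positive and \emph{blue} otherwise. The right angles enter the upper bounds only through two observations, both already used in \cite{Fulek}; the coloring by slopes is as in \cite{Toth}.

\begin{enumerate}[(A)]
\item Two segments of the same color do not cross, since perpendicular slopes have opposite signs.
\item For a vertex $v$ and a segment $t$, at most one end segment at $v$ crosses $t$. Indeed, two of them would overlap along the perpendicular from $v$ to $t$.
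\end{enumerate}

\begin{lemma}\label{lem:arrows}
For every set $S$ of segments, at most $2|S|+4n$ end segments cross a member of $S$.
\end{lemma}

\begin{proof}
Let $B$ be the set of blue members of $S$. We show that at most $2(|B|+n)$ end segments cross a member of $B$. Adding the corresponding bound for the red members gives the lemma.

Shorten the members of $B$ slightly at both ends, without losing any crossing. They now contain no vertex, and by (A) they are pairwise disjoint. If an end segment crosses a member of $B$, follow it from its vertex $v$ up to its first crossing with a member $t$ of $B$, and call this piece an \emph{arrow} from $v$ to $t$. An arrow meets the members of $B$ only at its tip. All arrows are red, so by (A) two arrows can meet only at a common starting vertex.

Hence, contracting each member of $B$ to a point, we obtain a planar bipartite graph with classes $V$ and $B$ whose edges are the arrows. By (B) this graph is simple, so there are at most $2(|B|+n)$ arrows.
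\end{proof}

\section{Proof of Theorem \ref{thm:R1}}

The bound $O(n)$ for $R_1$ is a special case of Theorem \ref{thm:R2}, but the direct argument is immediate and shows how Lemma \ref{lem:arrows} is used.

\begin{proof}[Proof of Theorem \ref{thm:R1}]
Suppose that every edge has at most one bend, so that all segments are end segments. Let $P$ be a maximal set of pairwise non-crossing edges; then $|P|\le3n$. Every edge outside $P$ has an end segment that crosses one of the $2|P|$ segments of $P$. Lemma \ref{lem:arrows} gives $m-|P|\le4|P|+4n$, and so $m\le19n$.

Now let $K_{3,k}$ have classes $\{a,b,c\}$ and $\{y_1,\dots,y_k\}$. Place $y_i$ at $(i,i)$, and put $a=(-1,0)$, $b=(k+2,0)$ and $c=(0,-1)$. Join $y_i$ to $a$, $b$ and $c$ with a single bend at $(0,i)$, $(k+1,i)$ and $(i,0)$, respectively (compare the constructions in \cite{Axis}). The slanted segments form three disjoint stars, which touch the rectangle $[0,k+1]\times[0,k]$ only at the bends. The other segments lie in this rectangle. The crossings are the points $(i,j)$ with $1\le j<i\le k$, and at each of them a vertical segment crosses a horizontal one. Thus $K_{3,k}\in R_1$.

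Finally, suppose that $K_{3,k}\in R_0$ for some $k\ge15$, and fix a straight-line drawing with orthogonal crossings. Edges with a common endpoint do not cross, and, as in (B), they cannot both cross a third edge. So an edge at one of $a,b,c$ is crossed by at most one edge at each of the other two. It follows that the three edges at any $y_i$ cross edges at no more than six other vertices $y_j$. Pick some $y_i$, discard it together with those $y_j$, and repeat. Since $k>2\cdot7$, we pick at least three vertices. Together with $a,b,c$ they span a $K_{3,3}$ drawn without crossings, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:R2}}

With two bends a maximal crossing-free set is no longer enough, because another edge may cross it only with its middle segment. We choose $P$ by a known greedy rule for digraphs instead; see Spiro \cite[Section 4]{Spiro} and Ai, Liu and Peng \cite{Ai}. We include its proof. The digraph has no loops or repeated arcs, but opposite arcs are allowed. A set of nodes is \emph{independent} if no arc joins two of its members.

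\begin{lemma}\label{lem:greedy}
Every finite digraph has an independent set $P$ such that at least half of the nodes outside $P$ send an arc to $P$.
\end{lemma}

\begin{proof}
We use induction, the empty digraph being trivial. The in-degrees and the out-degrees have the same sum, so some node $f$ has in-degree at least its out-degree. Then at least half of the neighbors of $f$ send an arc to $f$. Delete $f$ and all its neighbors, apply induction to the rest, and add $f$ to the resulting set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R2}]
Form a digraph on the node set $E$, with an arc from $e$ to $f$ whenever an end segment of $e$ crosses $f$. Let $P\subseteq E$ be given by Lemma \ref{lem:greedy}.

Since $P$ is independent, two edges of $P$ can cross only in their middle segments. By (A), the edges of $P$ with a red middle segment form a plane graph, and so do the remaining edges of $P$. Hence $|P|\le6n$.

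At least $(m-|P|)/2$ edges have an end segment that crosses an edge of $P$, and the edges of $P$ consist of at most $3|P|$ segments. By Lemma \ref{lem:arrows},
\[
\frac{m-|P|}{2}\le 6|P|+4n .
\]
Therefore $m\le13|P|+8n\le86n$.
\end{proof}

\section{Remarks}

The limit of two bends is essential only for the estimate $|P|\le6n$. With three bends an edge can have a red and a blue middle segment, and then $P$ need not split into two plane graphs.

The same proof gives the linear bound of \cite{AFT} for two-bend drawings in which all crossings have one fixed angle $\alpha\in(0,\pi/2]$. Each direction makes the angle $\alpha$ with at most two others, so the directions that occur can be given three colors in such a way that (A) holds. Observation (B) holds with ``two'' in place of ``one''. Running the proof of Lemma \ref{lem:arrows} for each of the six ordered pairs of distinct colors gives the bound $8|S|+24n$. The set $P$ splits into three plane graphs, so $|P|\le9n$ and $m\le49|P|+48n\le489n$.

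We have not tried to optimize the constants. The second statement of Theorem \ref{thm:R1} is not sharp either, as already $K_{3,5}\notin R_0$ \cite{Bipartite}.

\end{document}
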